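\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite,hyperref}
\usepackage[a4paper, total={6.8in, 10in}]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\begin{document}
\title{Fastest wormholes for a given amount of exotic matter\\ in deformed space-time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the shortest time in which a static, spherically symmetric wormhole can be crossed when its throat radius and its amount of exotic matter are given. The shape and redshift functions are arbitrary, ordinary matter is allowed, and the $\kappa$-deformed field equations are used without expansion in the deformation parameter. The minimum is explicit and is approached by smooth wormholes. For exotic matter with $p_r=\omega\rho$ the optimum is a thin shell if $0<\omega\le e^{-2ap^0}$. For larger $\omega$, including Casimir matter, it is an extended core which we construct. The least exotic mass falls exponentially with the allowed time in commutative space-time, but only as a power in $\kappa$-deformed space-time. We also obtain a sharp bound on the Visser--Kar--Dadhich quantifier for wormholes of non-negative energy density.
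\end{abstract}

\section{Introduction}

General relativity admits geometries in which two distant regions are joined by a throat. Morris and Thorne \cite{MT} described the static, spherically symmetric ones by
\be\label{MT}
ds^2=-e^{2\Phi(r)}dt^2+\frac{dr^2}{1-b(r)/r}+r^2d\Omega^2 ,
\ee
where $\Phi$ is the redshift function, $b$ is the shape function and $b(r_0)=r_0$ at the throat. We set $c=1$. They showed that such a wormhole needs exotic matter, and they required the journey between stations on its two sides to be reasonably short. Casimir energy was proposed as the exotic source in \cite{MTY}. One would like both the amount of exotic matter and the travel time to be small.

The two quantities have mostly been studied for chosen families of metrics. Thin-shell Schwarzschild wormholes were built in \cite{visser}. In \cite{VKD} the exotic matter was measured by a volume integral of $\rho+p_r$, which was shown to take arbitrarily small values; variants of this quantifier are discussed in \cite{nandi,chakrabarti}. It was noted in \cite{kuhfittig} that a small amount of exotic matter may make the journey too long. Quantum inequalities were used against such models in \cite{FR}. In \cite{zaslavskii} it was argued that the limit of vanishing exotic matter is either a horn or a horizon with infinite stresses. A logarithmic time delay is familiar for particular wormholes that are close to black holes \cite{DS,CFP}, and for those opened by a perturbative negative null energy \cite{GJW,FGM}. The Casimir wormhole with $\rho\propto r^{-4}$ was found in \cite{garattini}. Its exotic content and transit time have recently been computed for general $\omega$ and throat size in \cite{cataldo}. We have not found in this literature a lower bound on the travel time, in terms of the amount of exotic matter, that holds for all $b$ and $\Phi$.

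Non-commutative space-times offer a model of short-distance corrections to these results. Sreekumar and Harikumar \cite{SH} derived the wormhole metric and field equations in $\kappa$-deformed space-time and showed that exotic matter is still necessary. For the Casimir profile of \cite{garattini}, and to first order in the deformation, they reported a reduction of both the travel time and the amount of exotic matter.

In this paper we determine how far the two can be reduced together, over all profiles and for any value of the deformation. The answer is the function $\cT$ of eq.(\ref{Tmin}). To our knowledge it is new in the commutative limit as well. There, for Casimir matter of total mass $-\cE/G$ on one side, it gives the least light travel time from the throat to a station at $r=R$ as
\be\label{intro}
\cT=R-\frac{r_1}{2}+(r_0-2\cE)\ln\frac{R-r_0+2\cE}{r_1-r_0+2\cE},
\ee
where $r_1$ solves $\frac43r_1[1-(r_0/r_1)^{3/2}]=r_1-r_0+2\cE$. Section 2 recalls the deformed metric, and Section 3 gives the field equations and defines the exotic mass. The bound on the travel time is derived in Section 4. Section 5 turns it into a bound on exotic matter and examines the effect of non-commutativity. Section 6 treats Casimir wormholes and Section 7 concludes. Appendix-A solves the underlying variational problem, Appendix-B deals with ordinary matter and Appendix-C shows that the bound is sharp.

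\section{$\kappa$-deformed space-time}

The coordinates of $\kappa$-deformed space-time obey $[\hat x^i,\hat x^j]=0$ and $[\hat x^0,\hat x^i]=ia\hat x^i$, where $a=1/\kappa$ is a length. In the realization \cite{meljanac} adopted in \cite{SH}, the deformation enters through two constants,
\be\label{chi}
\chi=ap^0\ge0,\qquad g=1+\frac{\chi}{2}\Big(1-\frac{m_0^2}{E^2}\Big),\qquad 1\le g\le1+\frac\chi2 ,
\ee
fixed by the energy $E$ and mass $m_0$ of the probe. The metric (\ref{MT}) is replaced by \cite{SH}
\be\label{metric}
d\hat s^2=-e^{2\Phi}dt^2+e^{-4\chi}\Big[\frac{dr^2}{1-b/r}+r^2d\Omega^2\Big].
\ee
The sphere labelled by $r$ therefore has areal radius $\hat r=e^{-2\chi}r$.

We consider one side of the wormhole, from the throat $r_0$ to a station at $r=R$. The other side is treated in the same way. The functions $b$ and $\Phi$ are continuous on $[r_0,R]$ and piecewise $C^1$ on $(r_0,R]$, with $b(r_0)=r_0$ and $b<r$ for $r>r_0$. Continuity of $\Phi$ at $r_0$ expresses the absence of a horizon. If there are several throats, $r_0$ is the one nearest the station; the region behind it only adds to the travel time.

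\section{Deformed field equations and the exotic mass}

With $p_r$ the radial pressure, the first two field equations of \cite{SH} can be written as
\be\label{field}
b'=8\pi G_\kappa r^2\rho,\qquad
\Phi'=\mu\,\frac{b+8\pi G_\kappa r^3p_r}{2r(r-b)},\qquad
G_\kappa=Gge^{-5\chi},\quad \mu=e^{2\chi}.
\ee
We take these as given and make no further expansion in $\chi$. The third equation fixes the lateral pressure, on which we impose no condition. If one prefers to apply the ordinary Einstein equations to the metric (\ref{metric}), one obtains eq.(\ref{field}) with $\mu=1$ and $G_\kappa=Ge^{-4\chi}$. Our bounds hold for any constants $\mu\ge1$ and $G_\kappa>0$, so they cover both choices as well as general relativity.

In terms of
\be
x=r-b,\qquad u=e^{-\Phi/\mu}\sqrt{x/r},
\ee
eq.(\ref{field}) becomes
\be\label{xu}
x'=1-8\pi G_\kappa r^2\rho,\qquad \frac{u'}{u}=-\frac{4\pi G_\kappa r^2(\rho+p_r)}{x}.
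\ee
Note that $u(r_0)=0$, since $\Phi(r_0)$ is finite.

\subsection{Exotic and ordinary matter}

Fix $\omega>0$. We write the source as an exotic part, with equation of state parameter $\omega$, plus an ordinary part:
\be\label{split}
\rho=-\varepsilon+\rho_o,\quad p_r=-\omega\varepsilon+p_o,\qquad
\varepsilon\ge0,\quad \rho_o\ge0,\quad \rho_o+p_o\ge0 .
\ee
For Casimir cavities $\omega=3$, and the plates belong to the ordinary part. Eq.(\ref{split}) does not restrict the geometry. Every wormhole admits such a splitting for every $\omega$, the smallest choice being
\be\label{eps}
\varepsilon=\max\Big\{0,\,-\rho,\,-\frac{\rho+p_r}{1+\omega}\Big\}.
\ee
With the volume measure of \cite{VKD,SH}, define
\be
m(r)=4\pi G_\kappa\int_{r_0}^r s^2\varepsilon\,ds,\qquad \cE=m(R),\qquad M_o=4\pi G_\kappa\int_{r_0}^Rr^2\rho_o\,dr .
\ee
We call the length $\cE$ the exotic mass and assume that it is finite. The volume integral quantifier, restricted as in \cite{zaslavskii} to the region where the null energy condition fails, is
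\be\label{I}
I=4\pi G_\kappa\int_{r_0}^Rr^2\max\{0,-(\rho+p_r)\}\,dr .
\ee
Without ordinary matter, $I=(1+\omega)\cE$. From eq.(\ref{xu}) and eq.(\ref{split}),
\be\label{ineq}
x'\le1+2m',\qquad \frac{u'}{u}\le\frac{(1+\omega)m'}{x},\qquad
X\equiv x(R)=R-r_0+2\cE-2M_o .
\ee
The first relation is an equality wherever $\rho_o=0$.

\section{Time to traverse the $\kappa$-deformed wormhole}

We normalise $t$ by $u(R)=1$. If $\rho=p_r=0$ beyond the station, $t$ is the time kept at infinity. If ordinary matter lies beyond the station, $u$ decreases outwards, and the duration measured at infinity is longer than the one computed here. Introduce
\be
\beta=\frac{1+\mu}{2}\ge1,\qquad n=\frac{1+\mu\omega}{2},\qquad \bar n=\max\{n,1\}.
\ee
A radial light ray goes from the throat to the station in the time $\hat T=e^{-2\chi}T$, where
\be\label{T}
T=\int_{r_0}^R\frac{e^{-\Phi}dr}{\sqrt{1-b/r}}=\int_{r_0}^Ru^\mu\Big(\frac rx\Big)^\beta dr .
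\ee
A traveller whose local speed never exceeds $v$ needs at least $\hat T/v$. Thus $T$ controls the time seen from the stations, which is one of the traversability criteria of \cite{MT,SH}.

\subsection{Reduction to a single function}

Define
\be
w(r)=\exp\Big(-\int_r^R\frac{2m'}{x}\,ds\Big),\qquad \zeta=\frac xw .
\ee
The function $w$ is non-decreasing, $w(R)=1$ and $\zeta(R)=X$. Integrating the second relation in eq.(\ref{ineq}) from $r$ to $R$ gives $u\ge w^{(1+\omega)/2}$. Hence $w(r_0)=0$. In particular $\cE>0$, which is the necessity of exotic matter. We also have
\be\label{wz}
\zeta w'=2m',\qquad w\zeta'=x'-2m'\le1 .
\ee
Since $\mu(1+\omega)/2=n+\beta-1$, it follows that
\be\label{T2}
T\ge\int_{r_0}^Rw^{n+\beta-1}\Big(\frac rx\Big)^\beta dr
\ge\int_{r_0}^Rw^n\Big(\frac r\zeta\Big)^\beta\zeta'_+\,dr,\qquad \zeta'_+=\max\{\zeta',0\}.
\ee

Ordinary matter can make $\zeta$ decrease, so $\zeta$ cannot be used directly as a coordinate. We use its last crossing of each level instead. For $0<z<X$, let $r(z)$ be the largest radius at which $\zeta=z$, and let $r(z)=r_0$ if there is none. Then $r(z)$ is non-decreasing and $\zeta>z$ on $(r(z),R]$. Put
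\be\label{rho}
W(z)=w(r(z))\in[0,1],\qquad \varrho(z)=r_0+\int_0^zW(z')\,dz' .
\ee
The first relation in eq.(\ref{wz}) gives
\be\label{budget}
2\cE=\int\zeta\,dw=\int_0^\infty dz\int_{\{\zeta>z\}}dw\ \ge\ \int_0^X(1-W)\,dz .
\ee
By Sard's theorem, $\zeta'(r(z))>0$ for almost every level $z$ that is crossed, and $W=0$ at the levels that are not crossed. For $f\ge0$, the change of variables formula states that $\int f\,|\zeta'|\,dr=\int dz\sum_{\zeta(r)=z}f(r)$ \cite{EG}. Keeping only the last crossing in the sum, we get
\be\label{area}
\int_{r_0}^Rf\,w\,\zeta'_+\,dr\ge\int_0^Xf(r(z))\,W(z)\,dz ,
\ee
where the integrand on the right is zero when $W=0$.

Take $f=1$ on $(r_0,r(z)]$ and $f=0$ elsewhere. As $w\zeta'_+\le1$, eq.(\ref{area}) gives $r(z)\ge\varrho(z)$. Next take $f=w^{n-1}(r/\zeta)^\beta$. With eq.(\ref{T2}) this gives
\be\label{J}
T\ge\int_0^XW^n\Big(\frac{r(z)}{z}\Big)^\beta dz\ \ge\ J[W]\equiv\int_0^XW^n\Big(\frac{\varrho}{z}\Big)^\beta dz .
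\ee
Finally, eq.(\ref{budget}) and eq.(\ref{ineq}) imply
\be\label{end}
\varrho(X)\ge r_0+X-2\cE=R-2M_o .
\ee
The problem is now to minimise $J$ over a single function $W$.

\subsection{The optimal profile}

For $n\le1$, set $r_1=r_0$. For $n>1$, define
\be\label{core}
x_*(r)=Kr\Big[1-\Big(\frac{r_0}{r}\Big)^{1+\beta/n}\Big],\qquad
K=\frac{n(n+\beta-1)}{(n-1)(n+\beta)}>1,
\ee
and let $r_1>r_0$ be the solution of
\be\label{r1}
x_*(r_1)=r_1-r_0+2\cE .
\ee
It exists and is unique because $x_*(r_0)=0$ and $x_*'>K$. In both cases put $x_1=r_1-r_0+2\cE$, and for $S\ge r_1$ define
\be\label{Tmin}
\boxed{\ \cT(r_0,\cE,S)=\frac{\bar n-1}{\bar n-1+\beta}\,x_1\Big(\frac{r_1}{x_1}\Big)^\beta+\int_{r_1}^S\Big(1-\frac{r_0-2\cE}{r}\Big)^{-\beta}dr\ }
\ee
We prove the following in Appendix-A. For any measurable $W$ with values in $[0,1]$ on an interval $(0,Z)$, with $\varrho$ and $J$ defined as above on that interval,
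\be\label{lemma}
\int_0^Z(1-W)\,dz\le2\cE\quad\text{and}\quad\varrho(Z)\ge S\ge r_1
\qquad\Longrightarrow\qquad J[W]\ge\cT(r_0,\cE,S).
\ee
Equality holds for an explicit function $W_*$. In particular $\cT$ is non-increasing in $\cE$.

For $n\le1$, that is $\mu\omega\le1$, the function $W_*$ describes a thin shell at the throat \cite{visser}. For $\mu\omega>1$ it describes exotic matter spread over the core $r_0<r<r_1$, where
\be\label{optmetric}
r-b=x_*(r),\qquad e^{2\Phi}=\Big(\frac{x_1}{r_1}\Big)^{2\beta}\Big(\frac{r_1}{r}\Big)^{2\beta/n}\frac{r}{x_*(r)} .
\ee
In both cases $b=r_0-2\cE$ and $u=1$ for $r>r_1$.

\subsection{The minimum travel time}

We can now state the main result. The first part follows from eqs.(\ref{budget}) and (\ref{J})--(\ref{end}) together with eq.(\ref{lemma}). The second and third parts are proved in Appendix-B and Appendix-C.

\medskip\noindent\textbf{(A)} \emph{Every wormhole with $R-2M_o\ge r_1$ satisfies}
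\be\label{A}
T\ge\cT(r_0,\cE,R-2M_o).
\ee

\noindent\textbf{(B)} \emph{Suppose that the exotic mass is at most $\cE$ and that $R\ge r_1$. Suppose also that either $\rho_o=0$ everywhere, or one of $\rho_o$ and $\varepsilon$ vanishes beyond a radius $R_1\ge r_0$ with $R\ge10\,[\beta R_1+2(\beta+\bar n)\cE]$. Then, whatever the value of $M_o$,}
\be\label{B}
T\ge\cT(r_0,\cE,R).
\ee

\noindent\textbf{(C)} \emph{For $R>r_1$ there are smooth, symmetric, asymptotically flat wormholes with throat radius $r_0$, with $\rho\le0$ and $p_r=\omega\rho$, whose exotic masses tend to $\cE$ from below and whose times $T$ tend to $\cT(r_0,\cE,R)$.}

\medskip
Thus $\cT(r_0,\cE,R)$ is the exact infimum of the travel time in the class (B). Ordinary matter cannot lower it when the stations are well outside the source. In the commutative case, $\beta=1$, the integral is elementary:
\be\label{comm}
\cT=R-\frac{r_1}{\bar n}+(r_0-2\cE)\ln\frac{R-r_0+2\cE}{x_1}.
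\ee

Both non-zero entries of eq.(\ref{eps}) are needed for such a bound. If only negative energy density is counted, one can take $b=r_0$ and make $\Phi$ large away from the station; then $\rho=0$ and $T$ is as small as one likes. If only $I$ is counted, one can take $x=k(r-r_0)$ and $u=\min\{1,\sqrt{x/\eta}\}$; then $I=\eta/2$ for large $k$, with $\eta$ arbitrarily small, while $T\to0$ as $k\to\infty$.

\section{Least amount of exotic matter in $\kappa$-deformed space-time}

\subsection{Long journeys}

In the class (B), the least exotic mass $\cE_{\min}$ compatible with a time $T$ is found by inverting $\cT$. For $n>1$ we have $x_*'(r_0)=(n+\beta-1)/(n-1)$. Eq.(\ref{r1}) then shows that, as $\cE\to0$,
\be
r_1\to r_0,\qquad x_1=2C\cE\,[1+O(\cE/r_0)],\qquad C=\frac{\bar n+\beta-1}{\beta}.
\ee
This also holds for $n\le1$, where $C=1$. For $\beta=1$, eq.(\ref{comm}) gives, as $T\to\infty$ at fixed $r_0$ and $R$,
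\be\label{exp}
\cE_{\min}\simeq\frac{R-r_0}{2\bar n}\exp\Big(-\frac{T-R}{r_0}-\frac1{\bar n}\Big).
\ee
For $\beta>1$, the integral in eq.(\ref{Tmin}) is asymptotic to $r_0^\beta x_1^{1-\beta}/(\beta-1)$. Adding the first term, we find
\be\label{power}
\cE_{\min}\simeq\frac{r_0}{2}\Big[\frac{\bar n\,r_0}{(\beta-1)\,C^\beta\,T}\Big]^{1/(\beta-1)},\qquad \frac1{\beta-1}=\frac{2}{e^{2\chi}-1}.
\ee
So the equations of \cite{SH} change the exponential law into a power law for every $\chi>0$. An expansion in $\chi$ misses this, because the change occurs at $\ln(r_0/\cE)\sim1/\chi$. For the values $\chi\lesssim10^{-8}$ obtained in \cite{SH}, that regime is only of theoretical interest.

\subsection{Non-negative energy density}

The examples of \cite{VKD} have $\rho=0$. For any wormhole with $\rho\ge0$, eq.(\ref{eps}) gives $\cE=I/(1+\omega)$ for every $\omega$, and we may let $\omega\to\infty$ in (A). In this limit
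\be
n\,[x_*(r)-r+r_0]\to\beta r_0\ln\frac r{r_0},\qquad 2n\cE\to\mu I,\qquad R-2M_o\to r_0+X .
\ee
Hence $r_1\to r_\infty=r_0\exp(\mu I/\beta r_0)$. If $r_\infty<r_0+X$, we obtain
\be\label{posrho}
T\ge(r_\infty-r_0)\Big(1-\frac{r_0}{r_\infty}\Big)^{-\beta}+\int_{r_\infty}^{r_0+X}\Big(1-\frac{r_0}{r}\Big)^{-\beta}dr .
\ee

This bound is also sharp. Take $b=r_0$, with $u^\mu=[(1-r_0/r)/(1-r_0/r_\infty)]^\beta$ for $r<r_\infty$ and $u=1$ beyond. Direct substitution gives the stated value of $I$ and equality in eq.(\ref{posrho}). To make $\Phi$ finite at the throat, replace $u$ by $\max\{u,\delta\sqrt{1-r_0/r}\}$. Since $\beta/\mu>1/2$, this changes $u$ only near the throat and does not increase $I$. The time converges as $\delta\to0$ by dominated convergence.

In general relativity, eq.(\ref{posrho}) reads $T\ge r_0+X+r_0\ln[X/(r_\infty-r_0)]$. Therefore \emph{every wormhole with $\rho\ge0$ and $T\ge X+r_0$, where $X=R-b(R)$, obeys the sharp inequality}
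\be\label{VKDsharp}
I\ \ge\ r_0\ln\Big[1+\frac{X}{r_0}\exp\Big(-\frac{T-X-r_0}{r_0}\Big)\Big].
\ee
In the remaining case $r_\infty\ge r_0+X$ this holds trivially, since then $I\ge r_0\ln(1+X/r_0)$. Eq.(\ref{VKDsharp}) gives the exact price, in travel time, of the arbitrarily small quantifiers of \cite{VKD}.

\subsection{Effect of non-commutativity}

The function $\cT$ is homogeneous of degree one in its three arguments. In terms of areal radii, the least physical time is therefore
\be
\hat T_{\min}=e^{-2\chi}\cT(r_0,\cE,R)=\cT(\hat r_0,\hat\cE,\hat R),\qquad \hat\cE=e^{-2\chi}\cE .
\ee
The factor $e^{-2\chi}$ is the source of the shorter travel time found in \cite{SH}, where wormholes are compared at equal $r$. It shrinks the throat by the same factor, so we compare at equal $\hat r_0$ and $\hat R$ instead.

Let $\mathcal M=4\pi\int r^2\varepsilon\,dr$ be the amount of exotic matter. Then $\hat\cE=ge^{-7\chi}G\mathcal M$. If $\mathcal M$ is defined with the areal volume element, $\hat\cE=ge^{-\chi}G\mathcal M$. In both cases eq.(\ref{chi}) gives $\hat\cE<G\mathcal M$ for $\chi>0$. For distant stations, eq.(\ref{Tmin}) yields
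\be
\hat T_{\min}=\hat R+\beta(\hat r_0-2\hat\cE)\ln(\hat R/\hat r_0)+O(1).
\ee
If $2G\mathcal M\le\hat r_0$, so that the commutative optimum has non-negative mass, the coefficient of the logarithm exceeds its commutative value $\hat r_0-2G\mathcal M$. For sufficiently distant stations, \emph{the fastest deformed wormhole is then strictly slower than the fastest commutative one with the same throat area and amount of exotic matter.}

This is consistent with the quantifier computed in \cite{SH}, which equals $-r_0/(6\pi G_\kappa)$ to first order. Since $G_\kappa<G$, it decreases as a signed number, but its magnitude grows.

\section{Casimir wormholes in $\kappa$-deformed space-time}

For Casimir matter $\omega=3$ and $n=(1+3\mu)/2\ge2$. The optimum is thus the core (\ref{optmetric}) for every $\chi$. At $\chi=0$ it is
\be\label{cas}
1-\frac br=\frac43\Big[1-\Big(\frac{r_0}{r}\Big)^{3/2}\Big],\qquad
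e^{2\Phi}=\frac{x_1^2}{r_1(r-b)},\qquad
\rho=\frac{p_r}{3}=-\frac{1+2(r_0/r)^{3/2}}{24\pi Gr^2},
\ee
and its travel time is eq.(\ref{intro}). Writing $\rho=-\pi^2\hbar/(720\,d^4)$, the plate separation $d$ must follow
\be
d^4=\frac{\pi^3}{30}\,\frac{l_p^2\,r^2}{1+2(r_0/r)^{3/2}},
\ee
where $l_p$ is the Planck length. The choice $d=r$ made in \cite{garattini,SH} forces a Planck-size throat, whereas $r_0$ is free here. As in those papers, only $\rho$ and $p_r$ have the Casimir form. We do not claim that such plates can be built; see \cite{MTY}.

The wormhole studied in \cite{garattini,SH} is
\be
b=\frac{2r_0}{3}+\frac{r_0^2}{3r},\qquad e^{\Phi}=\Big(\frac{3r}{3r+r_0}\Big)^{\mu}.
\ee
It solves eq.(\ref{field}) exactly with $p_r=3\rho$. As $R\to\infty$ it has $\cE\to r_0/6$ and $u(R)=1+O(R^{-2})$. At $\chi=0$ its travel time is
\be
\int_{r_0}^R\sqrt{\frac{r+r_0/3}{r-r_0}}\,dr=R+\frac{2r_0}{3}\ln\frac{R}{r_0}+\Big(\frac23\ln3-\frac13\Big)r_0+o(1).
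\ee
For the same exotic mass $\cE=r_0/6$, eq.(\ref{r1}) becomes $y^3+2y=4$ with $y^2=r_1/r_0$. Thus $r_1\approx1.391\,r_0$ and $x_1\approx0.725\,r_0$. The quantity $T-R-\frac23r_0\ln(R/r_0)$ tends to approximately
\begin{center}
\begin{tabular}{lr}
the wormhole of \cite{garattini,SH}: & $+0.40\,r_0$\\
a thin shell at the throat: & $-0.27\,r_0$\\
the optimal core (\ref{cas}): & $-0.48\,r_0$
\end{tabular}
\end{center}
Rearranging the same Casimir energy therefore saves $0.88\,r_0$ on each side, and by (B) no arrangement saves more.

\section{Conclusion}

We have found the exact trade-off between travel time and exotic mass for static, spherically symmetric wormholes, in general relativity and in the $\kappa$-deformed model of \cite{SH}. It is given by eq.(\ref{Tmin}), for all shape and redshift functions and without expansion in $ap^0$. A thin shell is optimal for $e^{2ap^0}\omega\le1$, and an extended core is optimal otherwise. The least exotic mass decays exponentially with the travel time in the commutative case and as a power in the deformed case. For non-negative energy density, eq.(\ref{VKDsharp}) bounds the usual volume integral quantifier directly.

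The limiting profiles are singular at the throat, so the smooth wormholes that approach them have large tidal forces. Our bounds remain valid when the tidal and acceleration constraints of \cite{MT} are imposed, but we have not determined the optimum under those constraints. The bounds concern the time seen from the stations; the traveller's proper time can stay finite as $\cE\to0$. Stability and non-spherical wormholes have not been considered.

\appendix
\section*{Appendix-A\quad Solution of the variational problem}

We prove eq.(\ref{lemma}). Shortening the interval lowers $J$ and preserves the constraint, so we may assume $\varrho(Z)=S$. The constraint gives
\be\label{zb}
z\le\varrho(z)-r_0+2\cE\qquad(0\le z\le Z).
\ee

For $n\le1$ we have $W^n\ge W$. Using $d\varrho=W\,dz$ and eq.(\ref{zb}),
\be
J[W]\ge\int_{r_0}^S\Big(\frac{\varrho}{\varrho-r_0+2\cE}\Big)^\beta d\varrho=\cT .
\ee
Equality holds for $W_*=0$ on $z<2\cE$ and $W_*=1$ on $z>2\cE$.

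For $n>1$ we use the classical sufficiency argument of the calculus of variations, comparing the integrand with its tangent along the candidate minimiser. Continue $x_*$ beyond $r_1$ by $x_*=\varrho-r_0+2\cE$. Define, as functions of $\varrho\in(r_0,S]$,
\be
W_*=\exp\Big(-\int_\varrho^S\frac{x_*'-1}{x_*}\,ds\Big),\qquad z_*=\frac{x_*}{W_*},\qquad L=W_*^{n-1}\Big(\frac{\varrho}{z_*}\Big)^\beta .
\ee
Then $z_*'/z_*=1/x_*$, that is $z_*'=1/W_*$. Both $W_*$ and $z_*$ vanish as $\varrho\to r_0$, and $z_*(S)=S-r_0+2\cE$. Regarded as a function of $z=z_*$, the function $W_*$ therefore satisfies the constraint with equality, and $J[W_*]=\int_{r_0}^SL\,d\varrho$.

On the core, eq.(\ref{core}) gives
\be
x_*'+\frac{\beta x_*}{n\varrho}=\frac{n+\beta-1}{n-1},\qquad\text{so that}\qquad
\frac{W_*'}{W_*}=\frac{\beta}{(n-1)x_*}-\frac{\beta}{n\varrho},\qquad \frac{L'}{L}=\frac{\beta}{n\varrho}.
\ee
It follows that
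\be\label{L}
L=\Big(\frac{r_1}{x_1}\Big)^\beta\Big(\frac{\varrho}{r_1}\Big)^{\beta/n},\qquad (n-1)(LW_*)'=\frac{\beta L}{z_*}\qquad(r_0<\varrho<r_1).
\ee
Integrating $L$ over the core gives the first term of eq.(\ref{Tmin}). Outside the core $L=(\varrho/x_*)^\beta$, which gives the second term. Hence $J[W_*]=\cT$. Eq.(\ref{optmetric}) follows from $L=e^{-\Phi}\sqrt{\varrho/x_*}$.

Now define
\be
q(\varrho)=\beta\int_\varrho^S\frac{L}{z_*}\,ds,\qquad h=(n-1)LW_*+q .
\ee
The function $h$ is continuous. By eq.(\ref{L}) it equals a constant $\lambda>0$ on the core, so $q$ is bounded. Outside the core,
\be
h'=\frac{\beta L}{\varrho\,x_*}\,\big[(n-1)x_*-n\varrho\big].
\ee
The bracket is negative at $r_1$, since $x_1<Kr_1<nr_1/(n-1)$, and its derivative is $-1$. Thus $h\le\lambda$ everywhere, with equality wherever $W_*<1$.

Let $W$ be any admissible function, and evaluate $W_*$, $z_*$, $L$, $q$ and $h$ at $\varrho(z)$. Apply the inequality of arithmetic and geometric means to the three numbers
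\[
W\Big(\frac{W}{W_*}\Big)^{n-1}\Big(\frac{z_*}{z}\Big)^\beta,\qquad W_*,\qquad \frac{Wz}{z_*},
\]
with weights $1$, $n-1$ and $\beta$. Their weighted geometric mean is $W$. Multiplying by $L$, we get
\be\label{amgm}
W^n\Big(\frac\varrho z\Big)^\beta\ge L\Big[(n+\beta)W-(n-1)W_*-\beta\,\frac{Wz}{z_*}\Big].
\ee
On an initial interval where $\varrho=r_0$, we have $W=0$ almost everywhere and both sides are read as zero.

Since $dq/dz=-\beta LW/z_*$ and $q(S)=0$, integration by parts gives $\int_0^Z\beta LWz\,z_*^{-1}dz=\int_0^Zq\,dz$. Integrating eq.(\ref{amgm}) therefore yields
\begin{align}
J[W]&\ge(n+\beta)\int_{r_0}^SL\,d\varrho-\lambda Z+\int_0^Z(\lambda-h)\,dz\nonumber\\
&\ge(n+\beta)\int_{r_0}^SL\,d\varrho-\lambda(S-r_0+2\cE)+\int_{r_0}^S(\lambda-h)\,d\varrho .
\end{align}
The second step uses eq.(\ref{zb}), $\lambda-h\ge0$ and $W\le1$. The last line does not depend on $W$, and every step is an equality for $W=W_*$. It therefore equals $J[W_*]=\cT$, which proves eq.(\ref{lemma}).

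\section*{Appendix-B\quad Effect of ordinary matter}

We prove (B). If $\rho_o=0$ everywhere, then $\zeta$ is increasing, $M_o=0$, and eq.(\ref{end}) gives $\varrho(X)\ge R$. Eq.(\ref{budget}) remains true when $\cE$ is only an upper bound on the exotic mass, so eq.(\ref{lemma}) gives the result.

If $\varepsilon=0$ beyond $R_1$, replace $x$ on $[R_1,R]$ by the larger function $x(R_1)+r-R_1$. This leaves $w$ unchanged and does not increase the first integral in eq.(\ref{T2}), which is the quantity that we estimate. So it is enough to treat the case $\rho_o=0$ for $r>R_1$.

Put $\Lambda=\beta R_1+2(\beta+\bar n)\cE$, so that $R\ge10\Lambda$. On $[R_1,R]$ we have $w\zeta'=1$, and hence $\zeta'\ge1$. Together with $X\le R-r_0+2\cE$, this gives
\be
X\ge R-R_1\ge9\Lambda,\qquad \zeta(R_1)\le X-(R-R_1)\le\Lambda .
\ee
For $\Lambda\le z<X$ the last crossing $r(z)$ thus lies in $[R_1,R]$, where $dr/dz=W$. Consequently
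\be
r(z)=\varrho(z)+D\quad(\Lambda\le z<X),\qquad D=R-\varrho(X)\ge0 .
\ee
By convexity, $(\varrho+D)^\beta\ge\varrho^\beta+\beta D\varrho^{\beta-1}$. The first inequality in eq.(\ref{J}) then gives
\be
T\ge J[W]+\beta D\int_\Lambda^XW^n\Big(\frac\varrho z\Big)^{\beta-1}\frac{dz}{z}.
\ee
Since $\varrho\ge z-2\cE$, Bernoulli's inequality shows that
\be
W^n\Big(\frac\varrho z\Big)^{\beta-1}\ge W^{\bar n}\Big(1-\frac{2\cE}{z}\Big)^\beta\ge1-\bar n(1-W)-\frac{2\beta\cE}{z}.
\ee
By eq.(\ref{budget}), the integral is at least $\ln(X/\Lambda)-2(\bar n+\beta)\cE/\Lambda\ge\ln9-1$. Therefore
\be\label{gain}
T\ge J[W]+(\ln9-1)D .
\ee

Extend $W$ to a function $\widetilde W$ that equals $1$ on $[X,X+D]$. This preserves the constraint in eq.(\ref{lemma}), and now $\varrho(X+D)=R$. Using $\varrho\le z+r_0$ and $X\ge9\beta r_0$,
\be
J[\widetilde W]-J[W]\le D\Big(1+\frac{r_0}{X}\Big)^\beta\le e^{1/9}D .
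\ee
As $e^{1/9}<1.12<1.19<\ln9-1$, eq.(\ref{gain}) gives $T\ge J[\widetilde W]\ge\cT(r_0,\cE,R)$.

\section*{Appendix-C\quad Smooth wormholes that approach the bound}

We prove (C). Regard $W_*$ as a function of $z$. It is non-decreasing and equals $1$ for $z>x_1$. For $n\le1$ it vanishes near $z=0$. For $n>1$, eq.(\ref{L}) shows that $LW_*\propto z^{\beta/(n-1)}$ on the core, and $\beta/(n-1)=(1+\mu)/(\mu\omega-1)>1/\omega$. In both cases $W_*=o(z^{1/\omega})$ as $z\to0$.

For $0<\delta<1$, smooth the function $\max\{W_*,\delta(z/x_1)^{1/\omega}\}$ on $(0,x_1]$ from above, and continue it by $1$. This gives smooth non-decreasing functions $W_\delta$ on $(0,\infty)$ such that
\begin{itemize}
\item $W_*\le W_\delta\le\min\{1,Az^{1/\omega}\}$, with $A$ independent of $\delta$;
\item $W_\delta=\delta(z/x_1)^{1/\omega}$ near $z=0$;
\item $W_\delta\to W_*$ almost everywhere as $\delta\to0$.
\end{itemize}
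Define a geometry parametrically by
\be
r=r_0+\int_0^zW_\delta\,dz',\qquad x=zW_\delta,\qquad u=W_\delta^{(1+\omega)/2}.
\ee
Then $x'-1=zW_\delta^{-1}\,dW_\delta/dz\ge0$ and $u'/u=(1+\omega)(x'-1)/(2x)$. By eq.(\ref{xu}), $\rho\le0$ and $p_r=\omega\rho$. The exotic mass is $\frac12\int z\,dW_\delta=\frac12\int(1-W_\delta)\,dz$, which tends to $\cE$ from below. For $z\ge x_1$, $b$ is constant and $u=1$, so the geometry is asymptotically flat. The radius at $z=x_1$ tends to $r_1$, so the station lies in this region for small $\delta$.

Near the throat, $x=(1+1/\omega)(r-r_0)$ and $u\propto(r-r_0)^{1/2}$ exactly. Hence $b'(r_0)=-1/\omega<1$, and $e^{\Phi/\mu}\propto r^{-1/2}$ is finite and smooth. The radius is a smooth even function of the proper distance, so two copies join into a smooth wormhole without a horizon.

For this wormhole $T=\int W_\delta^n(r/z)^\beta dz$, taken up to the point where $r=R$. The integrand is bounded by a constant times $z^{n/\omega-\beta}=z^{(1-\omega)/(2\omega)}$, which is integrable at $z=0$. The upper limit tends to $R-r_0+2\cE$. Dominated convergence gives $T\to J[W_*]=\cT(r_0,\cE,R)$.

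\end{document}
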